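\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DHo}{\Delta_{H}}
\newcommand{\DB}{\Delta_{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cA}{\mathscr{A}}
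\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lam}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A stationary Carleman estimate and attractors for elastic waves]{A stationary Carleman estimate and global attractors for locally damped elastic waves on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Seminario-Huertas on the long-time dynamics of the semilinear Lam\'e system with variable coefficients and localized damping on a compact Riemannian manifold with boundary. The proof rests on one Carleman estimate for the time-harmonic Lam\'e operator, uniform in the frequency, whose weight is the convex function given by the geometric hypothesis. We obtain it from an integration by parts and the Lax--Milgram lemma. By Plancherel's theorem, it implies both unique continuation for waves defined for all time and exponential decay of the linear damped flow. The global attractor, its description as the unstable manifold of the equilibria, its regularity and finite dimension, and a generalized exponential attractor then follow from Duhamel's formula and a covering argument. The hypotheses and the conclusions are those of the original theorem.
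\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================

The subject of this paper is the asymptotic behaviour of a heterogeneous elastic body which is damped only on an open subset $\omega$. The body is a compact connected Riemannian manifold $(M,g)$ with smooth nonempty boundary, and its displacement $u(t,x)\in T_xM$ obeys
\begin{equation}\label{eq:main}
\begin{cases}
\varrho(x)\partial_t^2u-\Lam u+a(x)\partial_tu+f(x,u)=h(x) & \text{in } (0,\infty)\times M,\\
u=0 & \text{on } (0,\infty)\times\partial M,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
Here $\varrho$ is the density, the coefficient $a\ge0$ is bounded away from zero on $\omega$, and
\begin{equation}\label{eq:Lame}
\Lam u=\dv\bigl(\lambda(\dv u)g+2\mu\Def u\bigr),\qquad \Def u=\tfrac12\mathcal L_ug,
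\end{equation}
is the Lam\'e operator with variable moduli $\lambda$ and $\mu$. Seminario-Huertas \cite[Theorem~8.1]{SH26} proved that, in dimension three and for subcritical $f$, this system has a regular finite-dimensional global attractor. His geometric hypothesis is that $\omega$ contains $\partial M$ and that $M\setminus\omega$ carries a function $\psi$ without critical points which is strictly convex for the shear and the pressure metrics. We reprove his result in full as Theorem~\ref{thm:main}.

With damping on the whole of a Euclidean body, attractors for the Lam\'e system were constructed in \cite{BSMS23} and, for variable coefficients, in \cite{BMS26}. For locally damped scalar waves we refer to Feireisl and Zuazua \cite{FZ93}, Chueshov, Lasiecka and Toundykov \cite{CLT08}, and Joly and Laurent \cite{JL13}. For \eqref{eq:main}, the only earlier proof known to us is that of \cite{SH26}.

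The difficulty lies in two linear questions. One needs unique continuation from $\omega$ in the presence of a rough time-dependent potential, and one needs the damping to stabilize the linear system. In \cite{SH26} these are treated by two different space-time Carleman estimates for the Lam\'e operator. The first is based on the hyperbolic estimate of Bellassoued and Yamamoto \cite{BY17}. It leads to observability through a passage to the second energy level and a compactness-uniqueness argument. The second requires in addition the estimate in negative norms of Imanuvilov, Isakov and Yamamoto \cite{IIY03}, which is proved with pseudodifferential operators.

Our starting point is that neither question has to be answered on a bounded time interval. Unique continuation is applied only to trajectories defined on all of $\R$, and stabilization can be checked one frequency at a time. The weight may therefore be independent of time, and $\partial_t^2$ may be replaced by a number $-\tau^2$. With $A=-\varrho^{-1}\Lam$, everything follows from the inequality
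\begin{equation}\label{eq:intro}
s^{1/2}\bigl(\|e^{s\psi}u\|+\|e^{s\psi}\delta u\|+\|e^{s\psi}\dd u\|\bigr)\le C\|e^{s\psi}(A-\tau^2)u\|,\qquad s\ge s_0,\quad\tau\in\R,
\end{equation}
for fields supported near $M\setminus\omega$. The simplifications are the following.
\begin{enumerate}[label=(\alph*)]
\item The scalar estimate behind \eqref{eq:intro} is a single integration by parts (Lemma~\ref{lem:L2}). There is no second large parameter and no geometric time.
\item The passage to negative norms takes a few lines, because the conjugated operator becomes coercive after adding a multiple of $(s+|\tau|)^2$ (Lemma~\ref{lem:neg}). No pseudodifferential operator is used.
\item The same inequality serves twice. For large $s$ it gives unique continuation (Theorem~\ref{thm:ucp}), and for fixed $s$ it gives exponential decay (Theorem~\ref{thm:decay}). The second Carleman estimate, the observability inequality and the compactness-uniqueness argument all disappear.
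\item The stabilizability estimate is then just Duhamel's formula. One covering lemma yields compactness, finite dimension and the exponential attractor, so that we need not quote the theory of quasi-stable systems.
\end{enumerate}

The individual devices have earlier sources. Treating $u$ together with its divergence and curl is the method of Eller, Isakov, Nakamura and Tataru \cite{EINT02} and of \cite{IIY03}, where it is combined with negative norms; its Riemannian form is due to \cite{SH26}. Frequency-independent Carleman estimates for the Helmholtz equation under convexity go back to Hrycak and Isakov \cite{HI04}. The computation in Lemma~\ref{lem:L2} is essentially that of Burman, Nechita and Oksanen \cite[Section~2]{BNO19}, who also shift the estimate to negative norms, by semiclassical calculus. Our shift adapts instead a standard way of passing from $L^2$ to $H^{-1}$ data in Helmholtz problems, see Chandler-Wilde and Monk \cite{CM08} and, for elasticity, Burman and Preuss \cite{BP22}. Deducing decay from a stationary estimate is the principle of the Gearhart--Pr\"uss theorem \cite{Pr84}, and the direct argument with a time cut-off is as in \cite[Chapter~5]{Zw12}. In the nonlinear part we keep from \cite{SH26} the idea of proving first regularity and then rigidity of complete trajectories. The covering argument is a form of the method of short trajectories \cite{MP02,CL08,Ch15}, and the exponential attractor is built as in \cite{EMZ00}.

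We do not recover the finite-time uniqueness and observability theorems of \cite{SH26}, which are of independent interest but are not part of the attractor theorem. The restrictions $\partial M\subset\omega$ and $f$ subcritical also remain. No result of \cite{SH26} and no Carleman estimate from the literature is used in the proofs.

Sections~\ref{sec:lame} and~\ref{sec:wellposed} set up the operator and the evolution problem. The estimate \eqref{eq:intro} is proved in Section~\ref{sec:carleman}, and its two consequences in Sections~\ref{sec:ucp} and~\ref{sec:decay}. Section~\ref{sec:dynamics} contains the main theorem and its proof.

%=====================================================================
\section{The Lam\'e operator}\label{sec:lame}
%=====================================================================

\subsection{Notation}
Let $n=\dim M\ge2$. We identify vector fields with $1$-forms, and we denote by $\delta$ the formal adjoint of $\dd$, so that $\delta u=-\dv u$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(M)$, and a subscript $\varrho$ indicates that the measure is multiplied by $\varrho$. Whenever the frequency $\tau$ is present, fields are complex valued and inner products are Hermitian.

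Let $\DHo=\dd\delta+\delta\dd$ and $\DB=\tr\nabla^2$. By the Weitzenb\"ock formula \cite[Chapter~9]{Pet16}, $\DHo+\DB$ is an operator of order zero on forms of every degree, equal to $\Ric$ on $1$-forms. Together with the Ricci identity, this gives
\begin{equation}\label{eq:divDef}
2\dv\Def u=\DB u+\nabla\dv u+\Ric(u)=-2\dd\delta u-\delta\dd u+2\Ric(u).
\end{equation}
Pairing the Weitzenb\"ock formula and the first equality in \eqref{eq:divDef} with $u$, we find
\begin{equation}\label{eq:gaffney}
\|\nabla u\|^2\le\|\dd u\|^2+\|\delta u\|^2+C\|u\|^2,\qquad \|\nabla u\|^2\le2\|\Def u\|^2+C\|u\|^2,\qquad u\in H^1_0 .
\end{equation}

\begin{assumption}[L]
The functions $\varrho,\lambda,\mu$ are smooth on $M$, and $\varrho$, $\mu$ and $n\lambda+2\mu$ are positive.
\end{assumption}

This assumption is in force throughout. It implies $\lambda+\mu>0$, and we define the shear and pressure speeds by $c_S^2=\mu/\varrho$ and $c_P^2=(\lambda+2\mu)/\varrho$.

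\subsection{The elastic form}
For symmetric $2$-tensors let $Q(E,E')=\lambda\tr E\,\overline{\tr E'}+2\mu\langle E,E'\rangle$, and set
\[
\fa(u,v)=\int_MQ(\Def u,\Def v),\qquad \lambda_1=\inf_{u\in H^1_0\setminus\{0\}}\frac{\fa(u,u)}{\|u\|_\varrho^2}.
\]
Splitting off the trace of $E$ shows that $Q(E,E)\ge\min\{2\mu,n\lambda+2\mu\}|E|^2$. If $u\in H^1_0$ and $\Def u=0$, the extension of $u$ by zero to a slightly larger connected manifold is a Killing field which vanishes on an open set, so $u=0$. Hence \eqref{eq:gaffney} and Rellich's theorem give Korn's inequality $\|u\|_{H^1}^2\le C\fa(u,u)$ on $H^1_0$, and $\lambda_1>0$.

The positive self-adjoint operator associated with $\fa$ in $L^2_\varrho$ is $A=-\varrho^{-1}\Lam$. The symbol $\mu|\xi|^2+(\lambda+\mu)\xi\otimes\xi$ of $-\Lam$ is positive definite. Therefore the regularity theorem for the Dirichlet problem for strongly elliptic systems \cite[Chapter~5, Section~11]{Tay23} gives
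\[
D(A)=H^2\cap H^1_0,\qquad \|u\|_{H^2}\le C\|Au\|\quad\text{for }u\in D(A).
\]

\subsection{Dilatation and vorticity}
Let $Yu=(u,\delta u,\dd u)$. For two linear expressions in $u$ we write $\simeq$ when their difference is $\mathcal D(Yu)$ for some differential operator $\mathcal D$ of order at most one with smooth coefficients.

\begin{lemma}\label{lem:hodge}
For smooth vector fields,
\[
Au\simeq c_S^2\DHo u,\qquad \delta Au\simeq c_P^2\DHo(\delta u),\qquad \dd Au\simeq c_S^2\DHo(\dd u).
\]
\end{lemma}

\begin{proof}
Put $p=\langle u,\nabla\mu\rangle$. From $2\Def u(X,X')=\dd u(X,X')+2\langle\nabla_{X'}u,X\rangle$ we get
\[
2\Def u(\nabla\mu,\cdot)=\dd u(\nabla\mu,\cdot)+2\dd p-2\nabla^2\mu(u,\cdot).
\]
Since $\Lam u=-\dd(\lambda\delta u)+2\mu\dv\Def u+2\Def u(\nabla\mu,\cdot)$, it follows from \eqref{eq:divDef} that
\begin{equation}\label{eq:A}
Au=c_P^2\,\dd(\delta u)+c_S^2\,\delta(\dd u)-2\varrho^{-1}\dd p+Z(Yu),
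\end{equation}
with $Z$ of order zero. Thus $Au\simeq0$. Also $\DHo u=\dd(\delta u)+\delta(\dd u)\simeq0$, which proves the first relation.

Apply $\dd$ to \eqref{eq:A}. As $\dd^2=0$, the only term which is not $\simeq0$ is $c_S^2\dd\delta(\dd u)=c_S^2\DHo(\dd u)$. Applying $\delta$ instead and using $\delta^2=0$, we get $\delta Au\simeq c_P^2\DHo(\delta u)+2\varrho^{-1}\DB p$. Finally,
\[
\DB p\simeq\langle\DB u,\nabla\mu\rangle\simeq-\langle\DHo u,\nabla\mu\rangle\simeq0 .\qedhere
\]
\end{proof}

%=====================================================================
\section{Hypotheses and the evolution problem}\label{sec:wellposed}
%=====================================================================

The hypotheses are those of \cite{SH26}. Let $\omega$ be open in $M$, let $K=M\setminus\omega$, and write $g_c=c^{-2}g$.

\begin{assumption}[G]
We have $\partial M\subset\omega$, and there is a real function $\psi\in C^\infty(M)$ such that, at every point of $K$,
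\begin{equation}\label{eq:G}
\dd\psi\ne0,\qquad \nabla^2_{g_c}\psi\ \text{ is positive definite for both }c=c_S\text{ and }c=c_P .
\end{equation}
\end{assumption}

The remaining data satisfy the following conditions.
\begin{enumerate}[label=(H\arabic*)]
\item $0\le a\in L^\infty(M)$, and $a\ge a_0>0$ a.e. in $\omega$.
\item $h\in L^2(M;TM)$.
\item $n=3$, and $f(x,\cdot)$ is the gradient of $F(x,\cdot)$ on $T_xM$, where $F\in C^2(TM)$. For some $\gamma\in[0,2)$ we have $\|\partial_uf(x,u)\|\le C_f(1+|u|^\gamma)$ on $TM$.
\item For some $\kappa\in[0,\lambda_1)$ and $C_F\ge0$, we have on $TM$
\[
F(x,u)\ge-\tfrac\kappa2\varrho|u|^2-C_F,\qquad \langle f(x,u),u\rangle\ge-\kappa\varrho|u|^2-C_F .
\]
\end{enumerate}

Let $\cH=H^1_0\times L^2$, with $\|(u,v)\|_\cH^2=\fa(u,u)+\|v\|_\varrho^2$, and let $b=a/\varrho$. For $U=(u,\partial_tu)$, problem \eqref{eq:main} becomes $\partial_tU=\cA U+\cF(U)$, where
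\[
\cA(u,v)=(v,-Au-bv),\qquad D(\cA)=D(A)\times H^1_0,\qquad \cF(u,v)=\bigl(0,\varrho^{-1}(h-f(\cdot,u))\bigr).
\]
Being a bounded dissipative perturbation of a skew-adjoint operator, $\cA$ generates a contraction semigroup $e^{t\cA}$. Set $r=6/(3-\gamma)\in[2,6)$. By (H3), H\"older's inequality and $H^1_0\subset L^6$, for $y^i=(u^i,v^i)$ in a bounded set $B\subset\cH$,
\begin{equation}\label{eq:Flip}
\|\cF(y^1)-\cF(y^2)\|_\cH\le C_B\|u^1-u^2\|_{L^r}.
\end{equation}
The embedding $H^1_0\subset L^r$ is compact, and for every $\varepsilon>0$
\begin{equation}\label{eq:interp}
\|u\|_{L^r}\le\varepsilon\|u\|_{H^1}+C_\varepsilon\|u\|.
\end{equation}
The energy is $\Phi(u,v)=\frac12\|(u,v)\|_\cH^2+\int_MF(x,u)-(h,u)$. It is Lipschitz on bounded sets, and we write $B_R=\{\Phi\le R\}$.

\begin{proposition}\label{prop:wp}
Assume (H1)--(H4). For each $y\in\cH$ there is a unique solution $S_ty=(u(t),\partial_tu(t))$ in $C([0,\infty);\cH)$ of
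\begin{equation}\label{eq:duhamel}
S_ty=e^{t\cA}y+\int_0^te^{(t-t')\cA}\cF(S_{t'}y)\,\dd t',
\end{equation}
and it satisfies
\begin{equation}\label{eq:energy}
\Phi(S_ty)+\int_0^t\!\int_Ma|\partial_tu|^2=\Phi(y).
\end{equation}
The sets $B_R$ are closed, bounded and forward invariant, every bounded set lies in one of them, and
\begin{equation}\label{eq:lip}
\|S_ty^1-S_ty^2\|_\cH\le e^{C_Rt}\|y^1-y^2\|_\cH,\qquad y^1,y^2\in B_R .
\end{equation}
The set of equilibria $\cN=\{(e,0):e\in D(A),\ -\Lam e+f(\cdot,e)=h\}$ is bounded in $\cH$.
\end{proposition}

\begin{proof}
By \eqref{eq:Flip} and the contraction principle, a unique solution $U$ exists as long as it stays bounded \cite[Theorem~6.1.4]{Pazy83}. Regard $\cF(U)$ as a given continuous source, and approximate it and the data so as to obtain classical solutions of the linear equation. In the limit, $u\in C^1(L^2)$, the equation holds in $H^{-1}$, and
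\[
\tfrac12\tfrac{\dd}{\dd t}\|U\|_\cH^2=\bigl(h-f(\cdot,u)-a\partial_tu,\partial_tu\bigr).
\]
Since $f(\cdot,u)\in C(L^2)$, we have $\frac{\dd}{\dd t}\int_MF(x,u)=(f(\cdot,u),\partial_tu)$, and \eqref{eq:energy} follows. By (H4), $\|y\|_\cH^2\le C\Phi(y)+C'$. This gives global existence and the properties of $B_R$, and Gronwall's lemma gives \eqref{eq:lip}. Testing the stationary equation with $e$, we get $(1-\kappa/\lambda_1)\fa(e,e)\le C+\|h\|\|e\|$, so $\cN$ is bounded.
\end{proof}

%=====================================================================
\section{A Carleman estimate uniform in the frequency}\label{sec:carleman}
%=====================================================================

Assume (G), and let $\cO\supset K$ be the open set of interior points at which \eqref{eq:G} holds. In this section $K'$ is an arbitrary compact subset of $\cO$. The constants $C$ and $s_0\ge1$ may depend on $K'$, but never on $s\ge s_0$ or on $\tau\in\R$. For $c\in\{c_S,c_P\}$ and forms of any fixed degree, we set
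\[
P=e^{s\psi}(c^2\DHo-\tau^2)e^{-s\psi},\qquad k=s+|\tau|,\qquad \|v\|_{1,k}=\|\nabla v\|+k\|v\|,
\]
and we denote by $\|G\|_{-1,k}$ the supremum of $|(G,\zeta)|$ over $\zeta\in H^1_0$ with $\|\zeta\|_{1,k}\le1$. For a fixed differential operator $\mathcal D$ of order at most one with smooth coefficients,
\begin{equation}\label{eq:first}
\|e^{s\psi}\mathcal De^{-s\psi}v\|\le C\|v\|_{1,k},\qquad \|e^{s\psi}\mathcal DG\|_{-1,k}\le C\|e^{s\psi}G\| .
\end{equation}
The first inequality is the Leibniz rule. The second follows by duality from the first, applied to $\mathcal D^*$ and $-\psi$.

\begin{lemma}\label{lem:L2}
For $s\ge s_0$, every smooth form $v$ supported in $K'$ satisfies $s^{1/2}\|v\|_{1,k}\le C\|Pv\|$.
\end{lemma}

\begin{proof}
In a chart, $c^2\DHo$ acts on each component of a form as the scalar operator $-\Delta_{g_c}$, up to terms of first order. By \eqref{eq:first}, these terms and the commutators with a partition of unity contribute at most $C\|v\|_{1,k}$, which is absorbed for large $s$. We may therefore suppose that $v$ is a real function and that $P=e^{s\psi}(-\Delta_{g_c}-\tau^2)e^{-s\psi}$. Until the end of the proof all derivatives, norms and integrals refer to $g_c$.

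We have $P=P_++sP_-$, where
\[
P_+v=-\Delta v-qv,\qquad q=s^2|\nabla\psi|^2+\tau^2,\qquad P_-v=2\langle\nabla\psi,\nabla v\rangle+(\Delta\psi)v .
\]
Observe that
\[
\langle\nabla v,\nabla P_-v\rangle=2\nabla^2\psi(\nabla v,\nabla v)+\dv\bigl(|\nabla v|^2\nabla\psi\bigr)+\tfrac12\langle\nabla\Delta\psi,\nabla(v^2)\rangle,\qquad vP_-v=\dv(v^2\nabla\psi),
\]
and that $\langle\nabla q,\nabla\psi\rangle=2s^2\nabla^2\psi(\nabla\psi,\nabla\psi)$. Integration by parts thus gives
\[
(P_+v,P_-v)=\int_M\Bigl(2\nabla^2\psi(\nabla v,\nabla v)+2s^2\nabla^2\psi(\nabla\psi,\nabla\psi)v^2-\tfrac12(\Delta^2\psi)v^2\Bigr),
\]
in which $\tau$ no longer appears. Since $\|Pv\|^2\ge\|P_+v\|^2+2s(P_+v,P_-v)$, condition \eqref{eq:G} yields, for large $s$,
\[
\|P_+v\|^2+s\|\nabla v\|^2+s^3\|v\|^2\le C\|Pv\|^2 .
\]
Finally, $\tau^2\|v\|^2\le\|\nabla v\|^2-(P_+v,v)$, so that $s\tau^2\|v\|^2\le s\|\nabla v\|^2+\|P_+v\|^2+s^2\|v\|^2\le C\|Pv\|^2$.
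\end{proof}

\begin{lemma}\label{lem:neg}
For $s\ge s_0$, every smooth form $v$ supported in $K'$ satisfies $s^{1/2}\|v\|\le C\|Pv\|_{-1,k}$.
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula, $P+c^2\DB$ is the sum of a first-order operator with coefficients $O(s)$ and a zero-order operator with coefficients $O(k^2)$. Young's inequality therefore provides a constant $\Lambda$, independent of $s$ and $\tau$, such that
\[
\|\zeta\|_{1,k}^2\le C\Re\bigl((P+\Lambda k^2)\zeta,\zeta\bigr),\qquad\zeta\in H^1_0 .
\]
By the Lax--Milgram lemma there is $\zeta\in H^1_0$ with
\[
(P+\Lambda k^2)\zeta=Pv,\qquad \|\zeta\|_{1,k}\le C\|Pv\|_{-1,k},
\]
and $\zeta$ is smooth in the interior by ellipticity. Fix $\chi\in C^\infty_c(\cO)$ equal to $1$ on $K'$. Since $\chi Pv=Pv$,
\[
P(v-\chi\zeta)=\Lambda k^2\chi\zeta-[P,\chi]\zeta ,
\]
and by \eqref{eq:first} the right-hand side has norm at most $Ck\|\zeta\|_{1,k}$. Lemma~\ref{lem:L2}, applied on $\supp\chi$, gives $s^{1/2}k\|v-\chi\zeta\|\le Ck\|\zeta\|_{1,k}$. Divide by $k$ and add the inequality $s^{1/2}\|\chi\zeta\|\le C\|\zeta\|_{1,k}$.
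\end{proof}

\begin{theorem}\label{thm:carleman}
Assume (G), and let $K'\subset\cO$ be compact. There are $C$ and $s_0$ such that
\begin{equation}\label{eq:carleman}
s^{1/2}\|e^{s\psi}Yu\|\le C\|e^{s\psi}(A-\tau^2)u\|
\end{equation}
for all $s\ge s_0$, all $\tau\in\R$ and all vector fields $u\in H^2$ vanishing outside $K'$.
\end{theorem}

\begin{proof}
After enlarging $K'$ slightly, we may assume by density that $u$ is smooth. Let $G=(A-\tau^2)u$. By Lemma~\ref{lem:hodge}, each of the three components $w$ of $Yu$ solves an equation
\[
(c^2\DHo-\tau^2)w=\mathcal D'G+\mathcal D(Yu),
\]
where $c\in\{c_S,c_P\}$, $\mathcal D'\in\{\mathrm{Id},\delta,\dd\}$, and $\mathcal D$ has order at most one and is independent of $\tau$. Apply Lemma~\ref{lem:neg} to $e^{s\psi}w$, use \eqref{eq:first}, and sum over the components. This gives
\[
s^{1/2}\|e^{s\psi}Yu\|\le C\|e^{s\psi}G\|+C\|e^{s\psi}Yu\|,
\]
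and the last term is absorbed for large $s$.
\end{proof}

%=====================================================================
\section{Unique continuation on the whole time axis}\label{sec:ucp}
%=====================================================================

\begin{theorem}\label{thm:ucp}
Assume (G). Let $z\in L^\infty(\R;D(A))$ with $\partial_tz,\partial_t^2z\in L^\infty(\R;L^2)$. If $z=0$ on $\R\times\omega$ and, for some constant $L$,
\[
|\partial_t^2z+Az|\le L|z|\quad\text{a.e. in }\R\times M,
\]
then $z=0$.
\end{theorem}

\begin{proof}
Fix $\eta\in C^\infty_c(\R)$ equal to $1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$ for $T\ge1$. At every frequency, the Fourier transform in time of $\eta_Tz$ belongs to $H^2$ and vanishes outside $K$. Squaring \eqref{eq:carleman}, integrating in $\tau$ and using Plancherel's theorem, we obtain
\[
s\int_\R\|e^{s\psi}\eta_Tz\|^2\,\dd t\le CL^2\int_\R\|e^{s\psi}\eta_Tz\|^2\,\dd t+C\int_\R\|e^{s\psi}(\eta_T''z+2\eta_T'\partial_tz)\|^2\,\dd t .
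\]
Fix $s\ge\max\{s_0,CL^2+1\}$. The last integrand is $O(T^{-2})$ and is supported in an interval of length $O(T)$. Hence $\int_{-T}^T\|e^{s\psi}z\|^2\,\dd t=O(T^{-1})$, and we let $T\to\infty$.
\end{proof}

%=====================================================================
\section{Exponential decay}\label{sec:decay}
%=====================================================================

\begin{lemma}\label{lem:resolvent}
Assume (G) and (H1). There is $C$ such that
\[
\|u\|_{H^1}+|\tau|\|u\|\le C\|(A-\tau^2+i\tau b)u\|,\qquad u\in D(A),\quad\tau\in\R .
\]
\end{lemma}

\begin{proof}
Let $G=(A-\tau^2+i\tau b)u$. Pairing with $u$ in $L^2_\varrho$ gives
\begin{equation}\label{eq:reim}
\fa(u,u)-\tau^2\|u\|_\varrho^2=\Re(G,u)_\varrho,\qquad \tau\int_Ma|u|^2=\Im(G,u)_\varrho .
\end{equation}
If $\tau^2\le\lambda_1/2$, the first identity gives $\fa(u,u)\le2|(G,u)_\varrho|$, and the claim follows. Suppose that $\tau^2>\lambda_1/2$, and put $\Theta^2=\|G\|^2+|\tau|\|G\|\|u\|$. By the second identity and (H1),
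\begin{equation}\label{eq:omega}
\|G\|\|u\|+(1+\tau^2)\|u\|_{L^2(\omega)}^2+\|(A-\tau^2)u\|^2\le C\Theta^2 .
\end{equation}
Choose $\chi\in C^\infty_c(\cO)$ equal to $1$ near $K$, and a real $\theta\in C^\infty(M)$, supported in $\omega$ and equal to $1$ near $\supp(1-\chi)$.

\emph{Step 1 (the damped region).} If $W$ is the symmetric part of $\dd\theta\otimes u$, then $\Def(\theta u)=\theta\Def u+W$ and $\Def(\theta^2u)=\theta^2\Def u+2\theta W$. Consequently
\[
\fa(\theta u,\theta u)=\Re\fa(u,\theta^2u)+\int_MQ(W,W)=\tau^2\|\theta u\|_\varrho^2+\Re(G,\theta^2u)_\varrho+\int_MQ(W,W).
\]
Since $\theta$ and $W$ vanish outside $\omega$ and $|W|\le C|u|$, Korn's inequality and \eqref{eq:omega} give $\|\theta u\|_{H^1}\le C\Theta$.

\emph{Step 2 (the undamped region).} We have $(A-\tau^2)(\chi u)=\chi(A-\tau^2)u+[A,\chi](\theta u)$, whose norm is at most $C\Theta$ by \eqref{eq:omega} and Step~1. Theorem~\ref{thm:carleman} with $s=s_0$ and \eqref{eq:gaffney} yield $\|\chi u\|_{H^1}\le C\Theta$.

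As $u=\chi u+(1-\chi)\theta u$, we have $\|u\|_{H^1}\le C\Theta$, and then $|\tau|\|u\|\le C\Theta$ by the first identity in \eqref{eq:reim}. Thus $\Theta^2\le\|G\|^2+C\|G\|\Theta$, which implies $\Theta\le C\|G\|$.
\end{proof}

\begin{theorem}\label{thm:decay}
Assume (G) and (H1). There are $C_0,\alpha>0$ such that $\|e^{t\cA}\|\le C_0e^{-\alpha t}$ for $t\ge0$.
\end{theorem}

\begin{proof}
Let $y\in D(\cA)$ and $(u,\partial_tu)=e^{t\cA}y$. For $T>0$, take $\eta\in C^\infty_c((0,T+2))$ equal to $1$ on $[1,T+1]$, with $\eta'$ and $\eta''$ bounded independently of $T$. The function
\[
(\partial_t^2+A+b\partial_t)(\eta u)=\eta''u+2\eta'\partial_tu+b\eta'u
\]
is supported in two time intervals of length one. Since $e^{t\cA}$ is a contraction, its norm in $L^2(\R;L^2)$ is at most $C\|y\|_\cH$. Lemma~\ref{lem:resolvent} and Plancherel's theorem give
\[
T\|e^{(T+1)\cA}y\|_\cH^2\le\int_1^{T+1}\|e^{t\cA}y\|_\cH^2\,\dd t\le C\|y\|_\cH^2 ,
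\]
with $C$ independent of $T$. By density, $\|e^{(T+1)\cA}\|\le\frac12$ for large $T$, and the semigroup property concludes the proof.
\end{proof}

%=====================================================================
\section{The global attractor}\label{sec:dynamics}
%=====================================================================

A set $X\subset\cH$ is invariant if $S_tX=X$ for all $t\ge0$. In that case each of its points lies on a complete trajectory $U:\R\to X$. A global attractor is a compact invariant set which attracts every bounded set uniformly. The fractal dimension of $X$ is $\limsup_{\varepsilon\to0}\log N_\varepsilon/\log(1/\varepsilon)$, where $N_\varepsilon$ is the least number of sets of diameter at most $\varepsilon$ which cover $X$.

\begin{theorem}[{\cite[Theorem~8.1]{SH26}}]\label{thm:main}
Under (L), (G) and (H1)--(H4), the system $(\cH,S_t)$ has a compact global attractor $\mathfrak A$, and the following assertions hold.
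\begin{enumerate}[label=(\roman*)]
\item $\mathfrak A$ equals the set $\mathbb M^u(\cN)$ of points which lie on a complete trajectory $U$ with $\dist(U(t),\cN)\to0$ as $t\to-\infty$.
\item The fractal dimension of $\mathfrak A$ in $\cH$ is finite.
\item $\mathfrak A$ is bounded in $(H^2\cap H^1_0)\times H^1_0$, and there is a constant $C$ such that every complete trajectory in $\mathfrak A$ satisfies
\begin{equation}\label{eq:reg}
\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^1}+\|\partial_t^2u\|_{L^\infty(\R;L^2)}\le C,\qquad t\in\R .
\end{equation}
\item There is a generalized fractal exponential attractor, that is, a compact forward invariant set $\mathfrak M\subset\cH$ which attracts bounded sets exponentially in $\cH$ and has finite fractal dimension in $\widetilde\cH=L^2\times H^{-1}$.
\item The $\omega$-limit set of every $y\in\cH$ lies in $\cN$. If $\cN$ is finite, $S_ty$ converges to an equilibrium.
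\end{enumerate}
\end{theorem}

We assume the hypotheses of the theorem from now on, and we prepare its proof with three lemmas. For $y^1,y^2\in B_R$ and $S_ty^i=(u^i(t),\partial_tu^i(t))$, Duhamel's formula \eqref{eq:duhamel}, Theorem~\ref{thm:decay} and \eqref{eq:Flip} give at once
\begin{equation}\label{eq:stab}
\|S_ty^1-S_ty^2\|_\cH\le C_0e^{-\alpha t}\|y^1-y^2\|_\cH+C_R\sup_{[0,t]}\|u^1-u^2\|_{L^r}.
\end{equation}

\begin{lemma}\label{lem:cover}
For every $R$ there are $T>0$ and an integer $N\ge1$ such that, for all integers $m\ge0$, the set $S_{mT}B_R$ is covered by $N^m$ sets of diameter at most $2^{-m}\diam B_R$.
\end{lemma}

\begin{proof}
Choose $T>0$ with $C_0e^{-\alpha T}\le\frac14$. The functions $z$ on $[0,T]$ with $(z,\partial_tz)\in C([0,T];\cH)$ and $\|(z,\partial_tz)\|_\cH\le e^{C_RT}$ form a precompact subset of $C([0,T];L^r)$, by \eqref{eq:interp} and the Arzel\`a--Ascoli theorem. Cover this set by $N$ sets of diameter at most $1/(4C_R)$.

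Let $X\subset B_R$ have diameter at most $\varepsilon$, and let $u^*$ be the solution issued from one point of $X$. By \eqref{eq:lip}, for the solution $u$ issued from any $y\in X$, the function $(u-u^*)/\varepsilon$ belongs to one of these $N$ sets. Divide $X$ into $N$ classes accordingly. For $y^1,y^2$ in the same class, \eqref{eq:stab} gives $\|S_Ty^1-S_Ty^2\|_\cH\le\varepsilon/4+\varepsilon/4$. Hence $S_TX$ is the union of $N$ subsets of $B_R$ of diameter at most $\varepsilon/2$, and we iterate.
\end{proof}

\begin{lemma}\label{lem:reg}
Every complete trajectory $U=(u,\partial_tu)$ in $B_R$ satisfies \eqref{eq:reg} with $C$ depending only on $R$, and $\partial_tU=\cA U+\cF(U)$ for a.e. $t$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $D_\varepsilon=\sup_{t\in\R}\|U(t+\varepsilon)-U(t)\|_\cH$, which is finite. Apply \eqref{eq:stab} to $U(\cdot+\varepsilon)$ and $U$, and send the initial time to $-\infty$. By \eqref{eq:interp} and the boundedness of $\partial_tu$ in $L^2$,
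\[
D_\varepsilon\le C_R\sup_{t\in\R}\|u(t+\varepsilon)-u(t)\|_{L^r}\le\tfrac12D_\varepsilon+C\varepsilon .
\]
So $U$ is Lipschitz with values in $\cH$. In particular it is the integral of a bounded derivative, which bounds $\partial_t^2u$ in $L^\infty(\R;L^2)$. Next, by Duhamel's formula,
\begin{equation}\label{eq:incr}
U(t+\varepsilon)-U(t)=(e^{\varepsilon\cA}-\mathrm{Id})U(t)+\varepsilon\cF(U(t))+o(\varepsilon),\qquad\varepsilon\downarrow0 .
\end{equation}
Hence, for $\xi\in D(\cA^*)$,
\[
|(U(t),\cA^*\xi)_\cH|=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\bigl|\bigl((e^{\varepsilon\cA}-\mathrm{Id})U(t),\xi\bigr)_\cH\bigr|\le C\|\xi\|_\cH .
\]
Since $\cA^{**}=\cA$, this means that $U(t)\in D(\cA)$ and $\|\cA U(t)\|_\cH\le C$ for every $t$. This completes the proof of \eqref{eq:reg}, and dividing \eqref{eq:incr} by $\varepsilon$ gives the equation.
\end{proof}

\begin{lemma}\label{lem:rigid}
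An invariant set on which $\Phi$ is constant is contained in $\cN$.
\end{lemma}

\begin{proof}
Let $(u,\partial_tu)$ be a complete trajectory in such a set; it lies in some $B_R$. By \eqref{eq:energy}, $a\partial_tu=0$. Thus, for each $\varepsilon>0$, the difference $z=u(\cdot+\varepsilon)-u$ vanishes on $\R\times\omega$. By Lemma~\ref{lem:reg} it has the regularity required in Theorem~\ref{thm:ucp}, and
\[
\partial_t^2z+Az=-\varrho^{-1}\bigl(f(\cdot,u+z)-f(\cdot,u)\bigr).
\]
Since $n=3$, we have $H^2\subset L^\infty$. So $u$ is bounded on $\R\times M$, and by (H3) the right-hand side is bounded pointwise by $L|z|$ for some $L$. Theorem~\ref{thm:ucp} gives $z=0$. As $\varepsilon$ is arbitrary, $u$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Limit sets and (v).} Let $X$ be a nonempty subset of some $B_R$, and consider sequences $S_{t_j}y_j$ with $y_j\in X$ and $t_j\to\infty$. For each $m$, all but finitely many terms lie in $S_{mT}B_R$. By Lemma~\ref{lem:cover}, every such sequence is totally bounded, and so has a convergent subsequence. By the elementary properties of limit sets \cite[Chapter~3]{Hale88}, the set $\Omega(X)$ of all their limit points is nonempty, compact and invariant, and it attracts $X$.

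For $X=\{y\}$, the function $\Phi$ is constant on $\Omega(X)$ because $\Phi(S_ty)$ is monotone. Lemma~\ref{lem:rigid} gives $\Omega(\{y\})\subset\cN$. If $\cN$ is finite, the continuous curve $S_ty$, whose distance to $\cN$ tends to zero, converges to one of its points.

\emph{Existence and (i).} Choose $R_0$ with $\cN\subset B_{R_0}$, and let $R\ge R_0$. We show that $\Omega(B_R)=\mathbb M^u(\cN)$. Each point of $\Omega(B_R)$ lies on a complete trajectory $U$ in this compact set. The limit points of $U(t)$ as $t\to-\infty$ form an invariant set on which $\Phi$ is constant, again by monotonicity. They belong to $\cN$ by Lemma~\ref{lem:rigid}, so that $\dist(U(t),\cN)\to0$. Conversely, let $U$ be a complete trajectory which approaches $\cN$ as $t\to-\infty$. Since $\Phi$ is Lipschitz on bounded sets and nonincreasing along $U$, the whole trajectory lies in $B_{R_0}$. Hence $U(t)=S_jU(t-j)$, $j\in\mathbb N$, belongs to $\Omega(B_R)$.

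Thus $\mathfrak A=\mathbb M^u(\cN)$ is compact and invariant, and it attracts every $B_R$. It is the global attractor, and $\mathfrak A\subset B_{R_0}$.

\emph{(ii) and (iii).} Let $B=B_{R_0+1}$, and let $T$ and $N$ be given by Lemma~\ref{lem:cover} for this set. Since $\mathfrak A=S_{mT}\mathfrak A\subset S_{mT}B$ for every $m$, the dimension of $\mathfrak A$ is at most $\log_2N$. Assertion (iii) follows from Lemma~\ref{lem:reg}.

\emph{(iv).} For each $m\ge0$, choose a set $E_m\subset S_{mT}B$ of at most $N^m$ points such that every point of $S_{mT}B$ is within distance $2^{-m}\diam B$ of $E_m$. Define
\[
\mathfrak M=\overline{\bigcup_{m\ge0}\,\bigcup_{t\ge0}S_tE_m}\subset B .
\]
This set is closed and forward invariant. It attracts $B$ exponentially, because $S_tB\subset S_{mT}B$ for $t\ge mT$. As $B$ is a neighbourhood of the compact set $\mathfrak A$, every bounded set enters $B$ in finite time, and is then attracted at the same rate. Moreover, for every $m\ge1$,
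\[
\mathfrak M\subset\overline{S_{mT}B}\ \cup\ \bigcup_{j<m}\,\bigcup_{y\in E_j}\{S_ty:0\le t\le mT\}.
\]
The first set on the right is covered by $N^m$ sets of diameter at most $2^{-m}\diam B$, and the rest consists of at most $mN^m$ compact arcs. Hence $\mathfrak M$ is totally bounded, and so compact, in $\cH$. By the equation, $(\partial_tu,\partial_t^2u)$ is bounded in $\widetilde\cH$ along trajectories in $B$, so the arcs are uniformly Lipschitz in $\widetilde\cH$. Cutting each of them into $m2^m$ pieces of equal duration, we cover $\mathfrak M$ by at most $N^m+m^2(2N)^m$ sets of diameter at most $C2^{-m}$ in $\widetilde\cH$. The dimension of $\mathfrak M$ in $\widetilde\cH$ is therefore at most $1+\log_2N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY17} M. Bellassoued and M. Yamamoto, \emph{Carleman Estimates and Applications to Inverse Problems for Hyperbolic Systems}, Springer, Tokyo, 2017.

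\bibitem{BSMS23} L. E. Bocanegra-Rodr\'iguez, M. A. Jorge Silva, T. F. Ma and P. N. Seminario-Huertas, Longtime dynamics of a semilinear Lam\'e system, \emph{J. Dynam. Differential Equations} \textbf{35} (2023), 1435--1456.

\bibitem{BMS26} L. E. Bocanegra-Rodr\'iguez, R. Nunes Monteiro and P. N. Seminario-Huertas, From global to robust exponential attractors for nonlinear elastic waves with variable Lam\'e coefficients, preprint, arXiv:2611.35412, 2026.

\bibitem{BNO19} E. Burman, M. Nechita and L. Oksanen, Unique continuation for the Helmholtz equation using stabilized finite element methods, \emph{J. Math. Pures Appl.} \textbf{129} (2019), 1--22.

\bibitem{BP22} E. Burman and J. Preuss, Unique continuation for the Lam\'e system using stabilized finite element methods, arXiv:2212.05792, 2022.

\bibitem{CM08} S. N. Chandler-Wilde and P. Monk, Wave-number-explicit bounds in time-harmonic scattering, \emph{SIAM J. Math. Anal.} \textbf{39} (2008), 1428--1455.

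\bibitem{Ch15} I. Chueshov, \emph{Dynamics of Quasi-Stable Dissipative Systems}, Springer, Cham, 2015.

\bibitem{CL08} I. Chueshov and I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, \emph{Mem. Amer. Math. Soc.} \textbf{195} (2008), no. 912.

\bibitem{CLT08} I. Chueshov, I. Lasiecka and D. Toundykov, Long-term dynamics of semilinear wave equation with nonlinear localized interior damping and a source term of critical exponent, \emph{Discrete Contin. Dyn. Syst.} \textbf{20} (2008), 459--509.

\bibitem{EMZ00} M. Efendiev, A. Miranville and S. Zelik, Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{330} (2000), 713--718.

\bibitem{EINT02} M. Eller, V. Isakov, G. Nakamura and D. Tataru, Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems, in \emph{Nonlinear Partial Differential Equations and their Applications}, Stud. Math. Appl. \textbf{31}, North-Holland, Amsterdam, 2002, 329--349.

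\bibitem{FZ93} E. Feireisl and E. Zuazua, Global attractors for semilinear wave equations with locally distributed nonlinear damping and critical exponent, \emph{Comm. Partial Differential Equations} \textbf{18} (1993), 1539--1555.

\bibitem{Hale88} J. K. Hale, \emph{Asymptotic Behavior of Dissipative Systems}, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{HI04} T. Hrycak and V. Isakov, Increased stability in the continuation of solutions to the Helmholtz equation, \emph{Inverse Problems} \textbf{20} (2004), 697--712.

\bibitem{IIY03} O. Imanuvilov, V. Isakov and M. Yamamoto, An inverse problem for the dynamical Lam\'e system with two sets of boundary data, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1366--1382.

\bibitem{JL13} R. Joly and C. Laurent, Stabilization for the semilinear wave equation with geometric control condition, \emph{Anal. PDE} \textbf{6} (2013), 1089--1119.

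\bibitem{MP02} J. M\'alek and D. Pra\v{z}\'ak, Large time behavior via the method of $\ell$-trajectories, \emph{J. Differential Equations} \textbf{181} (2002), 243--279.

\bibitem{Pazy83} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{Pet16} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, Cham, 2016.

\bibitem{Pr84} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} \textbf{284} (1984), 847--857.

\bibitem{SH26} P. N. Seminario-Huertas, Hodge--Carleman estimates and global attractors for heterogeneous elastic waves with localized damping on Riemannian manifolds, preprint, arXiv:2610.24924, 2026.

\bibitem{Tay23} M. E. Taylor, \emph{Partial Differential Equations I. Basic Theory}, 3rd ed., Springer, Cham, 2023.

\bibitem{Zw12} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. \textbf{138}, Amer. Math. Soc., Providence, RI, 2012.

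\end{thebibliography}
\end{document}
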